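\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Mapping twist fields to local unitaries via the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twist fields of an injective matrix product state can be represented by local physical operators. We show that a spectral gap is enough for such a representation, with exponentially small error and with an operator whose eigenvalues are $\pm1$. For any spin chain with a unique gapped ground state, a closed formula gives an operator on $O(\log(1/\eps))$ sites that reproduces the replica swap to accuracy $\eps$, and this scaling is optimal. The formula involves only the couplings on those sites, so the same operator serves every gapped chain that contains them. For any unique gapped ground state of a nearest-neighbor Hamiltonian on an open square lattice, the swap of a convex or otherwise regular region of size $L$ is reproduced on a boundary collar of width $O(\log^2L/\log\log L+\log(1/\eps))$. A width of order $\log(L/\eps)$ can be necessary. The proof starts from an entropy estimate in OpenAI's recent work on the two-dimensional area law, and reduces the collar obtained there from a power of $L$ to less than $\log^2L$. Beyond this width the mutual information decays exponentially.
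\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of what is known about entanglement in many-body systems, in theory and in the laboratory~\cite{Islam,Brydges}, is expressed through the R\'enyi entropies of a region $A$,
\begin{equation}
S_n(A)=\frac{1}{1-n}\log\Tr\rho_A^n .
\end{equation}
For integer $n$, the trace is the expectation value of a cyclic permutation of $n$ replicas, applied at every site of $A$. In field theory this extended operation is traded for twist fields on the boundary of $A$~\cite{CC,CCD}. On the lattice, one may ask whether a physical operator near the boundary can do the same.

For matrix product states (MPS), the twist field is a permutation of virtual indices~\cite{Coser}. Bulgarelli, Panero, Stornati and Tagliacozzo~\cite{BPST} lifted it to the physical level by inverting an injective block of tensors. Their construction is exact for injective MPS, and it leaves three problems open. First, the operator is built from the tensors of the state and contains inverse singular values, so its norm is not controlled. Second, its transfer from small to large systems is supported only by numerical evidence. Third, in two dimensions ref.~\cite{BPST} poses a least-squares problem for the operator, with no guarantee that a good solution exists.

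Several other results bear on these problems. R\'enyi entropies have been related to quenches between twisted and untwisted Hamiltonians~\cite{Cardy,AD}, and to products of local purities under factorization assumptions~\cite{Vermersch}. Gapped chains are short-range entangled~\cite{DFC}, which already points to the existence of a state-dependent twist unitary in one dimension. In higher dimensions, a twist unitary on a collar around $A$ requires $A$ to be nearly independent of everything beyond the collar. Yi \emph{et al.}~\cite{Yi} proved superpolynomial decay of the corresponding mutual information in phases that contain one state with this property, such as a commuting-projector ground state.

From a gap alone, the strongest results known to us are in OpenAI's manuscripts on the two-dimensional area law~\cite{OAI1} and on projected entangled-pair states (PEPS)~\cite{OAI2}; see ref.~\cite{ChengLi} for related work on degenerate ground spaces. They decouple a region of size $L$ across a collar of width $L^\beta$, with $\beta$ slightly below one. They also reach a logarithmic separation near finitely many points, provided that the separation grows linearly away from those points. Neither statement gives an operator that stays within a polylogarithmic distance of the whole boundary.

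In this work we address all three problems, with the gap in place of injectivity. In a chain, we swap half of a short window, average the swap over the time evolution of the window, and take the sign of the result. This operator is Hermitian and unitary, its error is exponentially small in the window length, and it requires no knowledge of the state (theorem~\ref{thm:1d}).

Our main result concerns the square lattice (theorem~\ref{thm:2d}). For a regular region of size $L$, we obtain a twist operator with error $e^{-w/4\xi}$ on every collar of width
\begin{equation}
w\ge \mathrm{const}\times\frac{\log^2L}{\log\log L},
\end{equation}
where $\xi$ depends only on the gap and the interaction strength. We take from ref.~\cite{OAI2} one inequality, eq.~\eqref{eq:cell} below, and the strategy of alternating entropy estimates with spectral filtering. The new ingredients are a bound on conditional mutual information that tolerates thin strips and curved boundaries, and an inequality that enlarges a region without widening its collar.

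Section~\ref{sec:setting} fixes the setting and gives lower bounds on the width. Section~\ref{sec:filter} constructs twist operators from the gap. Chains are treated in section~\ref{sec:1d} and their measurement in section~\ref{sec:exp}. Section~\ref{sec:2d} treats two dimensions, and section~\ref{sec:concl} concludes.

\section{Gapped ground states and R\'enyi entropies}
\label{sec:setting}

We consider spins of dimension $d$ on $\Lambda=\{1,\dots,M\}^D$, with $D=1$ or $2$ and open boundaries. The Hamiltonian $H=\sum h$ has one term for each site and each edge, with $\|h\|\le J$. In one dimension, any finite range reduces to this case by blocking. We assume a unique ground state $\psi$ and a gap of at least $\Delta$, where without loss of generality $\Delta\le J$. Nothing is assumed about restrictions of $H$ to subregions. We set
\begin{equation}
v=100J,\qquad \xi=4v/\Delta .
\end{equation}
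Constants $C$ depend only on $d,J,\Delta$ and may change from line to line. In particular, they never depend on $M$.

Regions are subsets of $\Z^D$, and as a quantum system a region $X$ means $X\cap\Lambda$. Distances are in the sup norm, $B(c,r)$ is the box of radius $r$ around $c$, and $X^{+r}$ is the set of sites within distance $r$ of $X$. We write $S(X)$ for the von Neumann entropy in $\psi$, and
\[
I(U:V|X)=S(UX)+S(VX)-S(X)-S(UVX),
\]
with $I(U:V)$ for empty $X$. We use freely the chain rule and strong subadditivity, $I(U:V|X)\ge0$.

On two replicas, let $\Psi=\psi\otimes\psi$ and let $F_X$ swap the two copies of $X$, so that $\langle\Psi|F_A|\Psi\rangle=\Tr\rho_A^2$. A multiple of the identity can match any single expectation value. We therefore ask a twist operator to reproduce the \emph{action} of the swap,
\begin{equation}
\|(T-F_A)\Psi\|\le\eps ,
\label{eq:def}
\end{equation}
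and call $\eps$ its error. The injective construction of ref.~\cite{BPST} has this property with $\eps=0$, and the least-squares problem posed there in two dimensions is also formulated for vectors.

\subsection{Collar width and correlations}

A unitary that satisfies eq.~\eqref{eq:def} forces the two sides of its support to decouple.

\begin{lemma}
\label{lem:decouple}
Let $P\subseteq A$ be finite and $Q\cap A=\emptyset$. If a unitary $T$ acts trivially on both copies of $P\cup Q$ and satisfies eq.~\eqref{eq:def}, then
\[
\tfrac12\|\rho_{PQ}-\rho_P\otimes\rho_Q\|_1\le\eps,\qquad I(P:Q)\le C(1+|P|)\sqrt\eps .
\]
\end{lemma}

\begin{proof}
On the first copy of $P\cup Q$, the marginal of $T\Psi$ is $\rho_{PQ}$ and that of $F_A\Psi$ is $\rho_P\otimes\rho_Q$. This gives the first bound. The conditional entropies $S(PQ)-S(Q)$ of the two marginals differ by $I(P:Q)$. For $\eps\le1$, the Alicki--Fannes--Winter inequality~\cite{Winter} bounds the difference by $2\eps|P|\log d+(1+\eps)h_2(\eps/(1+\eps))$, where $h_2$ is the binary entropy. For $\eps>1$, use $I(P:Q)\le2|P|\log d$.
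\end{proof}

Thus the exact operator of ref.~\cite{BPST} can be unitary only when the two sides of its block are uncorrelated. The lemma also limits how narrow an approximate unitary can be.

\begin{proposition}
\label{prop:lower}
There are systems with $d=4$, $J=2$, $\Delta=1/2$ in which every unitary on two copies of $A^{+w}\setminus A$ with error $\eps\le1/2$ has $w\ge c\log(1/\eps)-C$ when $A$ is a half chain, and $w\ge c\log(L/\eps)-C$ when $A$ is an $L\times L$ square. Here $c>0$ is a numerical constant, and $\Lambda$ is assumed to extend beyond the collar.
\end{proposition}

\begin{proof}
Let $p(\sigma)$ be the Gibbs weight of a classical Ising chain with free ends and $\tanh\beta=1/4$. As in ref.~\cite{VWPC}, the state $\sum_\sigma\sqrt{p(\sigma)}|\sigma\rangle$ is the unique ground state of the symmetrized heat-bath generator, a sum of projectors on at most three consecutive spins. Its gap is at least $1-2\tanh\beta=1/2$ \cite[theorem 13.1 and the proof of theorem 15.1]{LP}. Grouping the spins in pairs gives the stated parameters.

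Two spins separated by $w$ sites have zero mean and correlation $x=4^{-(2w+1)}$. Lemma~\ref{lem:decouple} gives $\eps\ge x/2$, which proves the first claim. In two dimensions, place an independent chain in each row. In each of the $L$ rows that meet $A$, multiply the last spin of $A$ by the first spin beyond the collar. These products are independent signs, with mean $x$ in $\rho_{AQ}$ and mean zero in $\rho_A\otimes\rho_Q$, where $Q=(A^{+w})^c$. Comparing their average with $x/2$ and using Hoeffding's inequality gives $\eps\ge1-2e^{-Lx^2/8}$. Hence $Lx^2\le8\log4$, in addition to $x\le2\eps$.
\end{proof}

\section{Spectral gap and twist fields}
\label{sec:filter}

The replicated terms $\hat h=h\otimes1+1\otimes h$ commute with $F_P$ unless they cross the boundary of $P$. Time evolution therefore modifies the swap only near that boundary, however large $P$ is. We exploit this with a Gaussian filter of the kind used by Hastings~\cite{Hastings}.

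\subsection{Filtering the swap}

Let $\hat H=\sum\hat h$, let $\hat H_N$ contain the terms supported in $N$, and put $\tau^N_t(O)=e^{i\hat H_Nt}Oe^{-i\hat H_Nt}$. We write $\tau_t$ for the full evolution. For an integer $l\ge1$, let $g_l$ be the centered Gaussian density of variance $l/(2v\Delta)$. We adopt the convention $\sgn0=1$.

\begin{lemma}
\label{lem:filter}
Let $Z$ be a finite nonempty set that contains an endpoint of every edge leaving $P$. Let $Y$ be a Hermitian operator on two copies of $Z\setminus P$, with $\|Y\|\le1$ and $z=\langle\Psi|F_PY|\Psi\rangle>0$. For $N\supseteq Z^{+l}$, define on two copies of $N$
\begin{equation}
T=\sgn k,\qquad k=\int dt\,g_l(t)\,\tau_t^N(F_{P\cap N}Y).
\end{equation}
Then $T$ is Hermitian and unitary, and, with a numerical constant $C_0$,
\begin{equation}
\|(T-F_{P\setminus N})\Psi\|\le C_0\,|Z|\,z^{-1}e^{-l/\xi}.
\end{equation}
\end{lemma}

\begin{proof}
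Put $O=F_PY$ and $K=\int dt\,g_l(t)\tau_t(O)$. The vector $\Psi$ is the unique ground state of $\hat H$, with gap at least $\Delta$. The filter multiplies a component of $O\Psi$ with excitation energy $E$ by $e^{-lE^2/(4v\Delta)}$. Hence
\begin{equation}
\|(K-z)\Psi\|\le e^{-l/\xi}.
\label{eq:eigen}
\end{equation}

Next we localize $K$. The usual Lieb--Robinson iteration~\cite{LR,NS} applies although $O$ is extended. Let $f_h(t)=[\tau^N_t(\hat h),O]$, and let $\hat H_h$ be the sum of the terms $\hat h'$ of $\hat H_N$ that overlap $h$; there are at most nine. The Jacobi identity gives
\[
\dot f_h=i[\tau^N_t(\hat H_h),f_h]-i\sum_{h'}[\tau^N_t(\hat h),f_{h'}].
\]
The first term preserves the norm, and $\|\hat h\|\le2J$. For $t\ge0$, and likewise for $t\le0$,
\[
\|f_h(t)\|\le\|f_h(0)\|+4J\sum_{h'}\int_0^t ds\,\|f_{h'}(s)\|.
\]
We have $\|f_h(0)\|\le4J$, and $f_h(0)=0$ unless $h$ meets $Z$. If $h$ is at distance $j$ from $Z$, iteration yields
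\[
\|f_h(t)\|\le4J\sum_{a\ge j}\frac{(36J|t|)^a}{a!}\le4Je^{v|t|-j}.
\]
Every term of $\hat H-\hat H_N$ has $j\ge l$, and at most $40j|Z|$ terms are at distance $j$. By Duhamel's formula, $\|\tau_t(O)-\tau^N_t(O)\|$ is at most a numerical constant times $l|Z|e^{v|t|-l}$. We use this for $|t|\le l/(2v)$. The remaining times have Gaussian weight at most $2e^{-l/\xi}$, and there the difference is at most $2$. Since $\xi\ge400$, the operator $K_N=\int dt\,g_l(t)\tau_t^N(O)$ obeys, by eq.~\eqref{eq:eigen},
\begin{equation}
\|(K_N-z)\Psi\|\le\tfrac12C_0|Z|e^{-l/\xi}.
\label{eq:eigenN}
\end{equation}

Finally, $K_N=F_{P\setminus N}\otimes k$. The Hermitian unitary $G=F_{P\setminus N}\otimes T$ commutes with $K_N$, and $GK_N=|k|\ge0$. Thus $K_N\le0$ on the range of the projector $\Pi=(1-G)/2$, and
\[
z\|\Pi\Psi\|\le\|(K_N-z)\Pi\Psi\|\le\|(K_N-z)\Psi\|.
\]
As $\|(T-F_{P\setminus N})\Psi\|=2\|\Pi\Psi\|$, eq.~\eqref{eq:eigenN} proves the claim.
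\end{proof}

Taking the sign fixes the norm of the operator and removes the unknown number $z$ from its definition.

\subsection{Choice of the initial operator}

The choice $Y=1$ gives $z=\Tr\rho_P^2$, which suffices in a chain. In two dimensions this number is typically exponentially small in the perimeter. A better choice replaces the entropy by a mutual information. The resulting reduction of mutual information by filtering is, in substance, that of ref.~\cite[section~3]{OAI2}, and polar decomposition is used for a similar purpose in ref.~\cite{OAI1}. We derive the form that we need.

\begin{lemma}
\label{lem:seed}
Let $\Z^D=P\sqcup W\sqcup Q$, with $W$ finite and nonempty and $\dist(P,Q)\ge2$. For any $N\supseteq W^{+l}$ there is a Hermitian unitary $T$ on two copies of $N$ with
\[
\|(T-F_{P\setminus N})\Psi\|\le C_0|W|\,e^{2I(P:Q)-l/\xi}.
\]
\end{lemma}

\begin{proof}
Write $I=I(P:Q)$. The root fidelity of $\rho_{PQ}$ and $\rho_P\otimes\rho_Q$ is at least $e^{-I/2}$, since $I$ is their relative entropy. By Uhlmann's theorem~\cite{Uhlmann}, there is an isometry $\mathcal V$ from $W$ to two auxiliary systems $W_1W_2$ such that $\mathcal V\psi$ has overlap at least $e^{-I/2}$ with a product vector across $PW_1|W_2Q$. The marginal of $\mathcal V\psi$ on $PW_1$ then has an eigenvalue of at least $e^{-I}$, and purity at least $e^{-2I}$. This purity equals $\langle\Psi|F_PY|\Psi\rangle$ for the Hermitian contraction
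\[
Y=(\mathcal V\otimes\mathcal V)^\dagger F_{W_1}(\mathcal V\otimes\mathcal V).
\]
Apply lemma~\ref{lem:filter} with $Z=W$.
\end{proof}

\section{Results in 1D}
\label{sec:1d}

By Hastings' area law~\cite{Hastings}, every half-chain entropy is at most a constant $S_*=S_*(d,J,\Delta)$. To a cut between sites $x$ and $x+1$ we associate the window $N=[x+1,x+2l+1]$ and the operator
\begin{equation}
T_x=\sgn\int dt\,g_l(t)\,e^{i\hat H_Nt}\,F_{[x+1,\,x+l+1]}\,e^{-i\hat H_Nt}.
\label{eq:Tx}
\end{equation}

\begin{theorem}
\label{thm:1d}
The operator $T_x$ reproduces the swap of the half chain $(-\infty,x]$ with error
\[
\eps_l=C_0e^{S_*-l/\xi}.
\]
If $A$ is a union of $m$ intervals and $n\ge2$, there is a product $U$ of $2m(n-1)$ such operators, placed at the endpoints of $A$ and each acting on two of $n$ replicas, such that
\[
\bigl|\langle\psi^{\otimes n}|U|\psi^{\otimes n}\rangle-\Tr\rho_A^n\bigr|\le2m(n-1)\eps_l .
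\]
\end{theorem}

\begin{proof}
In lemma~\ref{lem:filter}, take $P=(-\infty,x+l+1]$, $Z=\{x+l+1\}$ and $Y=1$. Then $P\setminus N=(-\infty,x]$ and $z=\Tr\rho_P^2\ge e^{-S(P)}\ge e^{-S_*}$.

The cyclic permutation on an interval $(x,y]$ is the product of its inverse on $(-\infty,x]$ and itself on $(-\infty,y]$. Each of these is a product of $n-1$ transpositions. The cyclic permutation on $A$ is therefore a product $F_1\cdots F_p$ of $p=2m(n-1)$ half-chain swaps, with cuts in nondecreasing order. Let $T_i$ be the operator~\eqref{eq:Tx} for $F_i$. It acts to the right of its cut, so it commutes with $F_1,\dots,F_{i-1}$. Replace $F_p$ by $T_p$ on $\psi^{\otimes n}$, move $T_p$ to the left, and repeat. This gives
\[
\|(F_1\cdots F_p-T_p\cdots T_1)\psi^{\otimes n}\|\le p\,\eps_l .\qedhere
\]
\end{proof}

The window length $O(\log(1/\eps))$ is optimal by proposition~\ref{prop:lower}. Since $\Tr\rho_A^n\ge e^{-2m(n-1)S_*}$, the theorem also controls the error in $S_n(A)$ itself.

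\subsection{Transfer between systems}

Equation~\eqref{eq:Tx} contains only $l$, $J$, $\Delta$ and the terms inside the window. Any two chains in our class that agree on those terms have the \emph{same} operator $T_x$, and theorem~\ref{thm:1d} applies to both. Their lengths and all their other couplings may differ. The window Hamiltonian need not be gapped or have a unique ground state, so edge modes are no obstacle. For this operator, the transferability observed numerically in ref.~\cite{BPST} is thus a theorem. We make no claim about the single-site operator or the fitted exponent of that work.

\section{Experimental accessibility}
\label{sec:exp}

A measurement of $T_x$ returns $\pm1$. Hence $O(\delta^{-2})$ repetitions on windows of $O(\log(1/\delta))$ sites determine the half-chain purity to accuracy $\delta$, at fixed confidence. No calibration on a reference state is needed: computing $T_x$ involves matrices of dimension $d^{4l+2}$, which is polynomial in $1/\delta$.

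For qubits, one can instead expand $T_x=\sum_\alpha a_\alpha P_\alpha$ in Pauli strings. The relation $T_x^2=1$ gives $\sum a_\alpha^2=1$, and so $\sum|a_\alpha|\le4^{2l+1}$. Sampling strings with probability proportional to $|a_\alpha|$ takes $O(16^{2l+1}\delta^{-2})$ repetitions. Each string factorizes over the replicas, so one copy at a time is enough. This cost is again polynomial in $1/\delta$ and independent of the length of the chain, although our unoptimized value of $\xi$ makes the degree large.

\section{Higher dimensions: the square lattice}
\label{sec:2d}

From now on $D=2$. Let $\partial X$ be the set of endpoints of the edges of $\Z^2$ that leave $X$. For $\kappa\ge1$, we call $X$ \emph{$\kappa$-regular} if, for all $c$ and all integers $1\le s\le r$, the set $\partial X\cap B(c,r)$ can be covered by at most $\kappa r/s$ boxes of radius $s$.

The lattice points of a convex set form a $C$-regular region, because the part of a convex curve in a box lies on a closed curve no longer than the perimeter of the box. Complements preserve $\kappa$, and under unions and intersections the constants at most add. Discs, annuli and polygons with a bounded number of sides are therefore all regular.

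\begin{theorem}
\label{thm:2d}
For every $\kappa$ there is a constant $C_\kappa=C_\kappa(d,J,\Delta)$ with the following property. Let $A$ be $\kappa$-regular and contained in a box of radius $L\ge16$, and let $w$ be an integer with
\[
w\ge C_\kappa\lambda(L),\qquad \lambda(L)=\frac{\log^2L}{\log\log L}.
\]
Then there is a Hermitian unitary $T$ on two copies of the collar $A^{+w}\setminus A$ such that
\begin{equation}
\|(T-F_A)\Psi\|\le e^{-w/4\xi}.
\label{eq:main}
\end{equation}
Moreover,
\begin{equation}
I\bigl(A:(A^{+w})^c\bigr)\le e^{-w/9\xi}.
\label{eq:mainMI}
\end{equation}
\end{theorem}

We import one result, the lemma ``Conditional information of one cell'' of ref.~\cite[section~3.2]{OAI2}, which is proved there under exactly the hypotheses of section~\ref{sec:setting}. It rests on ref.~\cite{OAI1}. Both are preprints, and we do not reprove the lemma. The preceding sections are independent of it.

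\medskip
\noindent\textbf{Cell bound~\cite{OAI2}.}
\emph{There are constants $C,\gamma\ge0$, depending only on $d,J,\Delta$, such that the following holds. Tile the plane by a grid of $s\times s$ cells. If $G$ is a cell, $X$ is a union of other cells, and $Q$ is disjoint from $X$ with $\dist(G,Q)>s$, then}
\begin{equation}
I(G:Q|X)\le a(s):=C(1+\log s)^\gamma .
\label{eq:cell}
\end{equation}

We take $a(1)\ge2\log d$. The cell bound cannot be applied directly to a long thin collar, because $X$ must consist of cells as large as $G$. Cells as small as the collar width would give a total cost of order $L/w$. We first remove this restriction, and then use the result to enlarge regions at fixed width.

\subsection{Regular regions}

\begin{lemma}
\label{lem:dilate}
If $X$ is $\kappa$-regular, then $X^{+t}$ is $C\kappa$-regular for every integer $t\ge0$.
\end{lemma}

\begin{proof}
Let $x\in X^{+t}$ and $y\notin X^{+t}$ be neighbors, and choose $x_0\in X$ within distance $t$ of $x$. Then $x_0+y-x\notin X$. Hence $\partial(X^{+t})\subseteq(\partial X)^{+t}$, which gives a cover by $8\kappa r/s$ boxes when $t\le s\le r$.

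Now let $s\le r<t$. The set $X^{+t}$ is a union of boxes of radius $t$, and any such box that meets $B(c,r+1)$ contains one of its corners. Inside $B(c,r+1)$, the set $X^{+t}$ is thus a union of four sets, each bounded by a monotone staircase. Its boundary in $B(c,r)$ is covered by $Cr/s$ boxes of radius $s$.

For $s<t\le r$, first cover the boundary by $8\kappa r/t$ boxes of radius $t$. Cover each of these by four boxes of radius $t-1$, and apply the previous case.
\end{proof}

\subsection{Conditioning on a regular region}

Let $b(m,\kappa)$ be the supremum of $I(U:V|X)$ over disjoint regions such that $X$ is $\kappa$-regular and, for some $c$,
\[
U\subseteq B(c,m),\qquad V\cap B(c,4m)=\emptyset .
\]
We bound it by drawing a contour between $U$ and $V$ and showing that only the places where $\partial X$ approaches the contour contribute.

\begin{lemma}
\label{lem:cmi}
For all integers $m\ge1$ and $t\ge2$,
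\begin{equation}
b(m,\kappa)\le3\Gamma+C\kappa(\log t)^{\gamma+1}.
\label{eq:cmi}
\end{equation}
Here $\Gamma$ is the supremum of $I(G:(G^{+t})^c)$ over the $C\kappa\log(2m)$-regular regions $G$ contained in a box of radius $5m$. If $t>m$, the term $3\Gamma$ can be omitted.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to three mutual informations.}
For an integer $R\in[2m,3m]$, define the $1$-Lipschitz functions
\[
u(x)=|x-c|-R,\qquad \delta(x)=\min\{m,\dist(x,\partial X)\}.
\]
The band $\mathcal N=\{x:|u(x)|<\delta(x)\}$ follows the contour $u=0$ and narrows near $\partial X$. Partition the plane into five regions:
\begin{align*}
U'&=\{u\le0\}\setminus\mathcal N, & X_1&=\mathcal N\cap X\cap\{u\le0\}, & E&=\mathcal N\setminus X,\\
V'&=\{u>0\}\setminus\mathcal N, & X_2&=\mathcal N\cap X\cap\{u>0\}.
\end{align*}
We have $U\subseteq U'$, $V\subseteq V'$ and $X\setminus(X_1X_2)\subseteq U'V'$. The chain rule and strong subadditivity give $I(U:V|X)\le I(U':V'|X_1X_2)$. Purity and subadditivity give
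\begin{align*}
I(X_1:EV')&\ge S(X_1)+S(EV')-S(U')-S(X_2),\\
I(X_2:EU')&\ge S(X_2)+S(EU')-S(V')-S(X_1),\\
I(U':V')&\ge S(U')+S(V')-S(X_1X_2)-S(E).
\end{align*}
The right-hand sides add up to $S(EV')+S(EU')-S(X_1X_2)-S(E)$, which by purity equals $I(U':V'|X_1X_2)$. Therefore
\begin{equation}
I(U:V|X)\le I(X_1:EV')+I(X_2:EU')+I(U':V').
\label{eq:three}
\end{equation}

Let $(P,Q)$ be any of the three pairs on the right. Then $P\subseteq B(c,4m)$, and
\begin{equation}
|u(x)|\le|x-y|,\qquad\delta(x)\le2|x-y|\qquad(x\in P,\ y\in Q).
\label{eq:contact}
\end{equation}
Indeed, if $y\in E$, then $x\in\mathcal N\cap X$ and $y\notin X$, so $|u(x)|<\delta(x)\le|x-y|$. Otherwise $x$ and $y$ are on opposite sides of the contour and $y\notin\mathcal N$. Then $|u(x)|+|u(y)|\le|x-y|$ and $\delta(y)\le|u(y)|$, which again gives eq.~\eqref{eq:contact}.

\emph{Step 2: a Whitney covering.}
Call a dyadic cell of side $s=2^j$ \emph{free} if its distance from $Q$ exceeds $s$. For each $x\in P$, select the largest free cell of side at most $m$ that contains $x$. If there is none, select $\{x\}$. Distinct selected cells are disjoint, and together they cover $P$ and avoid $Q$.

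Apply the chain rule to the selected cells in order of decreasing size. When a cell of side $s$ is added, the earlier ones form a union of cells of side $s$. Its contribution is at most $a(s)$, by eq.~\eqref{eq:cell} or, for a single site, by the bound $2\log d$. Let $G_t$ be the union of the selected cells of side at least $t$, so that $\dist(G_t,Q)>t$. Let $n_s$ count the selected cells of side $s$ for the three pairs together. Then
\begin{equation}
I(U:V|X)\le\sum_{\text{three pairs}}I(G_t:Q)+a(t)\sum_{s<t}n_s .
\label{eq:whitney}
\end{equation}

\emph{Step 3: choice of the contour.}
For $s\ge m/8$ we have $n_s\le C$. For $s<m/8$, the parent of a selected cell is not free, so the point $x$ that selected it has $\dist(x,Q)\le4s$. By eq.~\eqref{eq:contact},
\[
\dist(x,\partial X)\le8s,\qquad|u(x)|\le4s .
\]
By regularity, at most $C\kappa m/s$ cells of side $s$ contain a point of $B(c,4m)$ that satisfies the first condition. Each of them can satisfy the second for at most $9s$ of the $m+1$ values of $R$. The average of $n_s$ over $R$ is therefore at most $C\kappa$. By Markov's inequality, some $R$ satisfies both
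\[
\sum_sn_s\le C\kappa\log(2m),\qquad\sum_{s<t}n_s\le C\kappa\log t .
\]
Each $G_t$ is then a union of at most $C\kappa\log(2m)$ squares in $B(c,5m)$, so $I(G_t:Q)\le\Gamma$. If $t>m$, it is empty. Equation~\eqref{eq:whitney} completes the proof.
\end{proof}

\subsection{Enlarging a region at fixed collar width}

For disjoint regions $P$ and $Q$, let
\[
\mu(r)=\sup_cI\bigl(P\cap B(c,r):Q\bigr).
\]
The next lemma compares different values of $r$ without moving $P$ and $Q$ apart.

\begin{lemma}
\label{lem:glue}
Let $P,Q$ be disjoint and $\kappa$-regular, and suppose that $b(m,C\kappa)$ and $b(4m,C\kappa)$ are at most $b$. Then, for $r\ge m$,
\[
\mu(r)\le C(r/m)^2\,[\mu(16m)+2b].
\]
\end{lemma}

\begin{proof}
Cover a box of radius $r$ by a square array of at most $C(r/m)^2$ disjoint boxes $B(c_j,m)$, ordered row by row. Put
\[
P_j=P\cap B(c_j,m),\qquad X_j=\bigcup_{i<j}P_i,\qquad Q_j=Q\cap B(c_j,4m),\qquad\tilde P_j=P\cap B(c_j,16m).
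\]
By the chain rule it suffices to bound
\[
I(P_j:Q|X_j)=I(P_j:Q_j|X_j)+I(P_j:Q\setminus Q_j|X_jQ_j).
\]
The earlier boxes form a union of at most two rectangles, so $X_jQ_j$ is $C\kappa$-regular and the second term is at most $b$. The first term is at most $I(P:Q_j)$. We now expand around $Q_j$:
\[
I(P:Q_j)=I(\tilde P_j:Q_j)+I(Q_j:P\setminus\tilde P_j|\tilde P_j)\le\mu(16m)+b .\qedhere
\]
\end{proof}

Repeated use of this lemma alone would make the bound grow as a power of $r$. We prevent this by filtering after each step. Filtering widens the collar by an additive amount, and there are only logarithmically many steps.

\begin{proposition}
\label{prop:induction}
There are constants $C_1,C_2$ with the following property. Let $A$ be $\kappa$-regular and contained in a box of radius $L\ge16$. Let $b\ge1$ bound $b(m,C_1\kappa)$ for all $m\le L^3$. For an integer $\theta\ge2$, put
\[
l=\lceil C_2(\theta^2b+\log L)\rceil,\qquad p=\lceil\log L/\log\theta\rceil .
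\]
If $l\le L$, then $I(A:(A^{+w})^c)\le1$ for all $w\ge(2p+80)l$.
\end{proposition}

\begin{proof}
We may assume that $A$ is nonempty. For $0\le i\le p$, set
\[
P_i=A^{+(p-i)l},\qquad Q_i=\bigl(A^{+(p+i+80)l}\bigr)^c,\qquad r_i=16\,l\,\theta^i,
\]
and let $\mu_i$ be the function $\mu$ of the pair $(P_i,Q_i)$. These regions are $C\kappa$-regular by lemma~\ref{lem:dilate}. We choose $C_1$ so that lemma~\ref{lem:glue} applies to them, and show by induction that $\mu_i(r_i)\le b$. The bound on $b(m,C_1\kappa)$ will be used only for $m\le4L^2\le L^3$.

If $P_0$ meets $B(c,16l)$, then $Q_0$ avoids $B(c,64l)$. The definition of $b(16l,C_1\kappa)$ with $X=\emptyset$ gives $\mu_0(r_0)\le b$.

Suppose that $\mu_i(r_i)\le b$ with $i<p$. Lemma~\ref{lem:glue} with $m=l\theta^i$ gives
\[
\mu_i(r_{i+1}+l)\le C\theta^2b .
\]
Apply lemma~\ref{lem:seed} to $P=P_i\cap B(c,r_{i+1}+l)$ and $Q=Q_i$, with $W$ the remaining sites and $N=W^{+l}$. Both $P$ and $W$ lie in $A^{+(2p+80)l}$, which has at most $CL^4$ sites. The $l$-neighborhood of $P_{i+1}\cap B(c,r_{i+1})$ lies in $P$, and that of $Q_{i+1}$ lies in $Q$. Both of these regions therefore avoid $N$, and lemma~\ref{lem:decouple} gives
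\[
\mu_{i+1}(r_{i+1})\le CL^6\exp\bigl(C\theta^2b-l/2\xi\bigr)\le1
\]
for large enough $C_2$. This closes the induction. Since $p\ge1$, $P_p=A$ and $r_p\ge L$, the last step gives $I(A:Q_p)\le1$.
\end{proof}

\subsection{Construction of the boundary operator}

\begin{proof}[Proof of theorem~\ref{thm:2d}]
We use proposition~\ref{prop:induction} twice. The first application gives some polylogarithmic width, and the second removes the dependence on the exponent $\gamma$.

Lemma~\ref{lem:cmi} with $t=2m$ gives $b(m,\kappa')\le C\kappa'(\log2m)^{\gamma+1}$ for every $\kappa'$. Take $\theta=2$ in proposition~\ref{prop:induction}. Every $\kappa'$-regular region $G$ in a box of radius $L'\ge16$ then satisfies
\begin{equation}
I\bigl(G:(G^{+t})^c\bigr)\le1\qquad\text{for}\quad t\ge C\kappa'(\log L')^{\gamma+2},
\label{eq:first}
\end{equation}
provided that $C\kappa'(\log L')^{\gamma+1}\le L'$.

Now fix $\kappa$. By enlarging the box, at the price of a larger $C_\kappa$, we may assume that $L$ exceeds any threshold that depends only on $\kappa,d,J,\Delta$. For $m\le L^3$, the regions that define $\Gamma$ in the bound on $b(m,C_1\kappa)$ satisfy eq.~\eqref{eq:first} with $\kappa'=C_\kappa\log L$ and $L'=5L^3$. Thus $\Gamma\le1$ for $t=\lceil C_\kappa(\log L)^{\gamma+3}\rceil$, and lemma~\ref{lem:cmi} gives
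\[
b(m,C_1\kappa)\le b:=C_\kappa(\log\log L)^{\gamma+1}\qquad(m\le L^3).
\]
Apply proposition~\ref{prop:induction} again, with $\theta=\lceil(\log L)^{1/3}\rceil$. Then $\theta^2b\le C_\kappa\log L$, so $l\le C_\kappa\log L$, while $p\le C\log L/\log\log L$. For every $\kappa$-regular $A$ in a box of radius $L$, we obtain
\begin{equation}
I\bigl(A:(A^{+w_0})^c\bigr)\le1\qquad\text{for}\quad w_0\ge C_\kappa\lambda(L).
\label{eq:second}
\end{equation}

Finally, put $l=\lfloor w/3\rfloor$, $P=A^{+l}$ and $Q=(A^{+2l})^c$. The region $P$ is $C\kappa$-regular and lies in a box of radius $2\max\{L,l\}$. If the constant in the theorem is large enough, eq.~\eqref{eq:second} applies to $P$ with $w_0=l$, because $\lambda(2L)\le C\lambda(L)$ and $\lambda(2l)=o(l)$. Hence $I(P:Q)\le1$.

The collar $N=A^{+w}\setminus A$ contains the $l$-neighborhood of $W=A^{+2l}\setminus A^{+l}$, and $P\setminus N=A$. Lemma~\ref{lem:seed} gives a Hermitian unitary on $N$ with error at most $C(L+w)^2e^{-w/3\xi}$. Since $\lambda(L)\ge\log L$, this is at most $e^{-w/4\xi}$ for large enough $C_\kappa$, which is eq.~\eqref{eq:main}. Lemma~\ref{lem:decouple} then bounds the mutual information by $CL^2e^{-w/8\xi}$, and a further increase of $C_\kappa$ gives eq.~\eqref{eq:mainMI}.
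\end{proof}

\subsection{Entropies from the collar}

Since $T$ acts outside $A$, it commutes with every replica permutation on $A$. The argument of theorem~\ref{thm:1d} therefore represents any permutation of $n$ replicas of $A$ by a unitary on the same collar, with error at most $(n-1)e^{-w/4\xi}$.

This error is additive. In two dimensions $\Tr\rho_A^n$ is typically exponentially small in the perimeter, so theorem~\ref{thm:2d} does not determine $S_n(A)$ from a thin collar. For $n=2$, it guarantees relative accuracy $\delta$ only when also $w\ge4\xi[S_2(A)+\log(1/\delta)]$. The von Neumann entropy, on the other hand, is determined by a thin collar.

\begin{corollary}
\label{cor:entropy}
Let $X$ be the set of sites of $A$ within distance $w$ of $A^c$, and let $Y=A^{+w}\setminus A$. Under the hypotheses of theorem~\ref{thm:2d}, with a larger $C_\kappa$,
\[
0\le S(A)-\tfrac12I(X:Y)\le e^{-w/9\xi}.
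\]
\end{corollary}

\begin{proof}
Put $P=A\setminus X$ and $Q=(A^{+w})^c$. By purity and the chain rule,
\[
2S(A)=I(A:A^c)=I(X:Y)+I(X:Q|Y)+I(P:A^c|X).
\]
The last two terms are nonnegative. By purity, $I(X:Q|Y)\le I(A:Q|Y)=I(A:Q)$ and $I(P:A^c|X)=I(P:A^c)$. The region $P$ is the complement of $(A^c)^{+w}$, so it is $C\kappa$-regular and $P^{+w}\subseteq A$. Apply eq.~\eqref{eq:mainMI} to $A$ and to $P$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that twist fields can be represented by local physical operators without a tensor-network description of the state. In a gapped chain, eq.~\eqref{eq:Tx} gives an observable with eigenvalues $\pm1$, support of optimal order, and no dependence on anything outside its window. On the square lattice, given the cell bound of ref.~\cite{OAI2}, the swap of a regular region reduces to an operator on a collar of width $O(\log^2L/\log\log L+\log(1/\eps))$. The same collar screens the region from the rest of the system and, together with its inner counterpart, determines the entanglement entropy.

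Three questions remain open in two dimensions. The dependence of the width on $\eps$ is optimal, but its dependence on $L$ exceeds the lower bound of proposition~\ref{prop:lower} by a factor $\log L/\log\log L$, which is the number of filtering steps. The operator depends on the state through an Uhlmann isometry, and we have no efficient circuit for it. Finally, we do not know whether a thin collar determines $\Tr\rho_A^n$ to relative accuracy.

\end{document}
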